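# GEM forms and the Bers isomorphism below weight two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuite's theory of Green's functions with extended meromorphicity (GEM forms), including the Bers isomorphism and its explicit inverse, concerns integer weights $N\ge2$, where the underlying Poincaré series converges absolutely. We extend it to all $N\in\frac12\mathbb Z$ with $N\ge\frac32$, for every Schottky group and every unitary twist. The main step is that Poincaré series of weight $\frac32$, summed in order of decreasing isometric radius, converge for every Kleinian group with nonempty domain of discontinuity, even when they do not converge absolutely. We also prove that the weight one series is summable by smooth cutoffs for every Schottky group, and that it gives the normalized abelian differentials. In weight $\frac12$, GEM forms need not exist.

## 1. Introduction

Throughout, $\Gamma\subset \mathrm{SL}_2(\mathbb C)$ is discrete, with limit set $\Lambda$ and domain of discontinuity $\Omega\neq\emptyset$. We conjugate so that $\infty$ lies in $\Omega$ and is fixed only by $\pm I$, and put $\Omega'=\Omega\setminus\{\infty\}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ let $j_\gamma(x)=cx+d$. In a sum over $\gamma$, the letter $c$ denotes the lower left entry of $\gamma$, and a prime means that $\pm I$ are omitted.

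Poincaré's area argument gives $\sum'|c|^{-4}<\infty$. Let $\delta$ be the exponent of convergence of $\sum'|c|^{-2s}$. For Schottky groups, $\delta=\dim_H\Lambda<2$ [Su]. In every genus $g\ge2$, the exponent $\delta$ comes arbitrarily close to $2$, by [BJ] applied to the geometrically infinite groups on the boundary of Schottky space.

### Known results

For integers $N\ge2$, Bers [Be] constructed a map from holomorphic $N$-differentials to Eichler cohomology. It is bijective for Schottky groups. McIntyre and Takhtajan [MT] used it to obtain normalized bases and Green's functions. Tuite [Tu] formulated the result as a bijection between Bers potentials and cocycles, introduced GEM forms and their canonical normalization, and gave an explicit inverse. Tuite and Welby [TW] developed this theory further.

Below weight two, absolute convergence fails when $\delta>N$.

* In weight $\frac32$, the relevant differentials and cocycles describe the odd moduli of super Schottky groups; see [Pl]. Bers' argument applies when $\delta<\frac32$.
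* In weight $1$, Burnside [Bu] expected convergence for all Schottky groups. Absolute convergence fails by examples of Myrberg and of Akaza [Ak]. Mityushev [Mi] proved uniform convergence for the classical Schottky groups attached to circular domains.
* In weight $\frac12$, Zuevsky [Zu] treats the analogue of the Bers series under a hypothesis of absolute convergence.

For convex cocompact groups, Eisenstein series continue meromorphically in an auxiliary parameter [BO]. This does not give convergence of the original series. I know of no earlier convergence theorem below weight two that covers all Schottky groups.

### Definitions

Let $\Gamma$ be a Schottky group of genus $g\ge2$, classical or not, with free generators $\gamma_1,\dots,\gamma_g\in\mathrm{SL}_2(\mathbb C)$. Its fundamental domain $\mathcal D\ni\infty$ is the exterior of disjoint, smooth, counterclockwise Jordan curves $C_{\pm a}$ with $\gamma_aC_a=-C_{-a}$. Let $\rho|dz|^2$ be the hyperbolic metric of $X=\Omega/\Gamma$. Fix a representation $\chi:\Gamma\to U(r)$ and an integer $m=2N\ge3$.

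Let $\mathcal H$ be the space of holomorphic column vectors $\phi:\Omega'\to\mathbb C^r$ satisfying
$$\phi(\gamma x)j_\gamma(x)^{-m}=\chi(\gamma)\phi(x).\tag{1}$$
Its inner product is $\langle\theta,\phi\rangle=\iint_X\phi^*\theta\,\rho^{1-N}d^2x$.

The group acts on row vectors by $(F|\gamma)(y)=j_\gamma(y)^{m-2}F(\gamma y)\chi(\gamma)$. This action preserves the space $\Pi$ of rows of polynomials of degree at most $m-2$. Let $Z^1$ be the space of cocycles $\Xi:\Gamma\to\Pi$, so that $\Xi[\gamma\lambda]=\Xi[\gamma]|\lambda+\Xi[\lambda]$. Put
$$\{\Xi,\theta\}=\frac1{2\pi i}\sum_{a=1}^g\oint_{C_a}\Xi[\gamma_a](x)\,\theta(x)\,dx .$$
Both pairings are applied to matrices $\theta$ column by column.

A *Bers potential* of $\phi\in\mathcal H$ is a smooth row vector $F$ on $\Omega'$ such that $\bar\partial F=\pi\phi^*\rho^{1-N}$ and $\Xi_F[\gamma]:=F|\gamma-F\in\Pi$ for all $\gamma$. Let $\mathcal F$ be the space of all potentials.

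A *GEM form* is a meromorphic $r\times r$ matrix $\Psi(x,y)$ on $\Omega'\times\Omega'$ with the following properties:

* it satisfies (1) in $x$;
* its poles lie on the graphs $y=\gamma x$, and $\Psi-I/(x-y)$ is holomorphic near the diagonal;
* with $\gamma$ acting in $y$, the difference $\Psi|\gamma-\Psi$ is a polynomial in $y$ of degree at most $m-2$.

### New results

**Theorem A.** *Let $\Gamma$ be any Schottky group of genus $g\ge2$, let $\chi$ be unitary, and let $N=m/2\ge\frac32$.*

(a) *For distinct $A_1,\dots,A_{m-1}\in\Lambda$, the Bers series*
$$\Psi(x,y)=\lim_{R\to\infty}\sum_{|c|\le R}\frac{\chi(\gamma)^{-1}}{j_\gamma(x)^{m}}\,\frac1{\gamma x-y}\prod_{k=1}^{m-1}\frac{y-A_k}{\gamma x-A_k}$$
*converges locally uniformly to a GEM form.*

(b) *Each $\phi\in\mathcal H$ has the potential $F_\phi(y)=-\langle\Psi(\cdot,y),\phi\rangle$. The map $F\mapsto\Xi_F$ is a bijection $\mathcal F\to Z^1$. It induces an antilinear bijection $\mathcal H\to H^1(\Gamma,\Pi)$.*

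(c) *Let $(\phi_k)$ be an orthonormal basis of $\mathcal H$. The Green's function $G=\Psi+\sum_k\phi_k(x)F_{\phi_k}(y)$ satisfies $G|\gamma=G$ in $y$. The potential with cocycle $\Xi$ is*
$$F(y)=\{\Xi,G(\cdot,y)\}-\Xi[\lambda](y)\qquad(\lambda\in\Gamma,\ \lambda y\in\mathcal D).$$

(d) *Let the cocycles $\Xi_k$ represent a basis of $H^1(\Gamma,\Pi)$. There is a unique basis $(\theta_l)$ of $\mathcal H$ with $\{\Xi_k,\theta_l\}=\delta_{kl}$. There is a unique GEM form with $\{\Xi_k,\Psi^{\rm can}(\cdot,y)\}=0$ for all $k$ and all $y\in\mathcal D\cap\mathbb C$. It satisfies*
$$\Psi^{\rm can}|\gamma-\Psi^{\rm can}=-\sum_k\theta_k(x)\,\Xi_k[\gamma](y).$$

For integer $N$ and trivial $\chi$, this is the theory of [Be, Tu]. The other cases with $N\ge2$ are routine. The substantial new case is $N=\frac32$ with no restriction on $\delta$. When $\delta>\frac32$, the series in (a) converges absolutely at no point. This case rests on the following extension of Poincaré's convergence theorem.

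**Theorem B.** *Let $\Gamma$ be any discrete group normalized as above, not necessarily finitely generated. Let $\chi:\Gamma\to U(r)$ be a representation, and let $f$ be a rational function with no pole on $\Lambda$. Then*
$$\lim_{R\to\infty}\sum_{|c|\le R}\chi(\gamma)^{-1}\frac{f(\gamma x)}{(cx+d)^3}$$
*exists locally uniformly on $\Omega'$ and satisfies (1) with $m=3$. If $\Gamma$ is a Schottky group, then $f$ may also have simple poles on $\Lambda$, and the error is $O(R^{-\epsilon})$ for some $\epsilon>0$.*

As usual, uniform convergence on a compact set is understood after removing the finitely many terms that have poles there.

**Theorem C.** *Let $\Gamma$ be any Schottky group, and let $f$ be rational with no pole on $\Lambda$. Let $w\in C^\infty(\mathbb R)$ equal $1$ near $-\infty$ and $0$ near $+\infty$, and set $w(-\infty)=1$. Then*
$$\lim_{\tau\to\infty}\sum_\gamma w(\log|c|^2-\tau)\,f(\gamma x)\gamma'(x)\,dx$$
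*exists locally uniformly on $\Omega$, off the orbits of $\infty$ and of the poles of $f$. The limit is a meromorphic differential on $X$ and does not depend on $w$. For $y,y_0\in\mathcal D\cap\mathbb C$, the choices*
$$f=\frac1{z-y}-\frac1{z-y_0},\qquad f=\frac1{(z-y)^2},\qquad f=\frac1{z-y}-\frac1{z-\gamma_ay}$$
*give the differentials of the third and second kinds with zero periods on all $C_b$, and the holomorphic differential with periods $2\pi i\delta_{ab}$.*

Convergence of the unsmoothed partial sums in weight one is not claimed. Section 9 shows that the theory cannot extend to weight $\frac12$ for all Schottky groups.

### Method

We periodize an explicit spinor wave on $\mathbb H^3$. It solves a skew-symmetric first-order system, so its energy does not grow exponentially. This forces cancellation among the phases of $c$, which we extract with an inversion lemma. A scalar wave controls the number of terms near a sharp cutoff.

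The use of waves in orbit counting is due to Lax and Phillips [LP]. The passage from $L^2$ bounds on Poincaré series to sums over $c$ is modelled on the treatment of Kloosterman sums by Selberg and by Goldfeld and Sarnak [GS]. The Stokes argument in Section 7 follows [Be, Tu].

## 2. Preliminaries

Points of $\mathbb H^3$ are written $p=(z,t)$, and the volume element is $t^{-3}d^2z\,dt$. We write $\nabla$ and $\Delta$ for the hyperbolic gradient and the nonpositive Laplacian. The norm $\|\cdot\|$ is that of $L^2(M)$, where $M=\Gamma\backslash\mathbb H^3$. The $L^2$ Sobolev norms on $\mathbb R$ and $\mathbb C$ are denoted $\|\cdot\|_{W^l}$.

For $c\ne0$ put
$$\xi_\gamma=a/c,\qquad\zeta_\gamma=-d/c,\qquad\ell_\gamma=\log|c|^2,\qquad r_\gamma=|z-\zeta_\gamma|/t,$$
and set $\ell_{\pm I}=-\infty$. The points $\xi_\gamma,\zeta_\gamma$ are bounded and accumulate only on $\Lambda$. With $D=|z-\zeta_\gamma|^2+t^2$,
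$$\gamma x=\xi_\gamma-\frac1{c^2(x-\zeta_\gamma)},\qquad \gamma p=\Big(\xi_\gamma-\frac{\overline{z-\zeta_\gamma}}{c^2D},\ \frac t{|c|^2D}\Big).\tag{2}$$
For a function $h$ on $\mathbb R$, let $h_\tau(p)=h(-\log t-\tau)$. Then
$$h_\tau(\gamma p)=h\big(\ell_\gamma+\log t+\log(1+r_\gamma^2)-\tau\big).\tag{3}$$

Fix $\psi\in C_c^\infty(\mathbb C\times\mathbb R)$ with $0\le\psi\le1$ and $\psi=1$ near $\Lambda\times\{0\}$. The set $Q=\operatorname{supp}(d\psi)\cap\{t\ge0\}$ is compact in $\mathbb H^3\cup\Omega$. We treat two cases together.

**Case I.** The group $\Gamma$ is arbitrary and $f$ is rational with no pole on $\Lambda$. Choose $\psi$ so that $f(z)$ is holomorphic near $\operatorname{supp}\psi$. Put
$$\tilde f=\psi f(z),\quad f_+=\psi,\quad \mathfrak s=t\,1_Q,\quad\kappa_\gamma=1,\quad E(\tau)=1.$$

**Case II.** The group $\Gamma$ is Schottky and $f=1/(z-A)$ with $A\in\Lambda$. With $\varrho=(|z-A|^2+t^2)^{1/2}$, put
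$$\tilde f=\psi\frac{\overline{z-A}}{\varrho^2},\quad f_+=\frac\psi\varrho,\quad\mathfrak s=\frac t{\varrho^2}1_{\operatorname{supp}\psi},\quad\kappa_\gamma=|\xi_\gamma-A|^{-2},\quad E(\tau)=(1+\max(\tau,0))^2.$$

We identify $z\in\mathbb C$ with $(z,0)$. In both cases $|\tilde f|\le Cf_+$ and $|\nabla f_+|+|\Delta f_+|\le C\mathfrak s$. In Case II we also have $|\nabla\tilde f|\le C\mathfrak s$.

Fix $L\ge2$. Constants may depend on $\Gamma,\psi,m,r,L$ and $f$. In Case I they depend on $f$ only through bounds for $f$ and $f'$ on $\operatorname{supp}\psi$.

**Lemma 1.** *Let $f_*$ be $\tilde f$ or $f_+$.*

(a) $\sum'_{\ell_\gamma\le\tau}\kappa_\gamma|c|^{-4}\le CE(\tau)$.

(b) $|f_*(\gamma p)-f_*(\xi_\gamma)|\le C\kappa_\gamma|c|^{-2}t^{-1}$.

(c) *For $x$ in a compact subset of $\Omega'$ and all but finitely many $\gamma$, we have $f(\gamma x)-\tilde f(\xi_\gamma)=O(\kappa_\gamma|c|^{-2})$.*

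*Proof.* By (2), the Euclidean distance $|\gamma p-\xi_\gamma|$ equals $|c|^{-2}D^{-1/2}\le|c|^{-2}/t$. In Case I the assertions follow from this, from (2), and from $\sum'|c|^{-4}<\infty$. Consider Case II.

(a) Choose $R_0$ so that $\{|z|>R_0\}\cup\{\infty\}$ lies in $\Omega$ and has disjoint translates. By (2), its image under $\gamma$ contains the disc of radius $|c|^{-2}/(4R_0)$ about $\xi_\gamma$. Also
$$|\xi_\gamma-A|=|c|^{-2}|\gamma^{-1}A-\zeta_\gamma|^{-1}\ge|c|^{-2}/(2R_0).$$
Hence the sum is at most a constant times the integral of $|z-A|^{-2}$ over $e^{-\tau}/(4R_0)\le|z-A|\le2R_0$.

(b) By the distance formula for inversion, both $\overline{(z-A)}/\varrho^2$ and $1/\varrho$ change by at most $|p-p'|/(\varrho(p)\varrho(p'))$ between $p$ and $p'$. Since $\varrho(\gamma p)\ge t/(|c|^2D)$, the triangle inequality gives $|\xi_\gamma-A|\le\varrho(\gamma p)(1+\sqrt D/t)$. So these two functions change by at most $2\kappa_\gamma|c|^{-2}/t$ between $\gamma p$ and $\xi_\gamma$. The variation of $\psi$ contributes $O(\kappa_\gamma^{1/2}|c|^{-2}/t)$, and $\kappa_\gamma$ is bounded below.

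(c) Use (2) and the fact that $|\gamma x-A|/|\xi_\gamma-A|=|x-\gamma^{-1}A|/|x-\zeta_\gamma|$ is bounded below. ∎

Write $\operatorname{Per}u=\sum_\gamma u\circ\gamma$.

**Lemma 2.** *If $h$ is supported in $[-L,L]$, then*
$$\|\operatorname{Per}(\mathfrak st|h_\tau|)\|+\int_{-\infty}^\tau\|\operatorname{Per}(\mathfrak st|h_s|)\|\,ds\le CE(\tau)\|h\|_2,$$
$$\|\operatorname{Per}(f_+t|h_\tau|)\|\le Ce^\tau\|h\|_2.$$

*Proof.* All these functions vanish for $\tau\le-C$. If $u$ is supported in a set that each orbit meets at most $\mu$ times, Cauchy–Schwarz gives $\|\operatorname{Per}u\|\le C\mu^{1/2}\|u\|_{L^2(\mathbb H^3)}$.

In Case I, the set $Q$ has $\mu\le C$ by proper discontinuity, and $\|\mathfrak sth_\tau\|_{L^2(\mathbb H^3)}\le Ce^{-\tau}\|h\|_2$. This gives the first bound. The function $\psi th_\tau$ has norm at most $C\|h\|_2$ and is supported in a ball of radius $\tau+C$ about a fixed point $o$. The orbit of $o$ is uniformly separated, so volume comparison gives $\mu\le Ce^{2\tau}$ for this ball. This gives the second bound.

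In Case II, the two functions are bounded by $(t/\varrho)^\beta|h_\tau|1_{\operatorname{supp}\psi}$, with $\beta=2$ and $\beta=1$ respectively. Split the support into the pieces $2^k\le\varrho/t<2^{k+1}$, where $1\le2^k\le Ce^\tau$. On the $k$th piece the $L^2$ norm is at most $C2^{(1-\beta)k}\|h\|_2$. The unit neighbourhood of this piece has volume $O(4^k)$. The injectivity radius of $M$ is bounded below, so $\mu\le C4^k$. The periodization therefore has norm at most $C\|h\|_2\sum_k2^{(2-\beta)k}$. This is $O(E(\tau)^{1/2}\|h\|_2)$ for $\beta=2$ and $O(e^\tau\|h\|_2)$ for $\beta=1$. ∎

For integers $\nu\ge0$, let $S_\nu=\{e^{-\nu-1}\le t\le e^{-\nu}\}\subset\mathbb H^3$. If $p$ and $\gamma p$ both lie in $S_\nu$, then $|c|^2\le e^{2\nu+2}$ by (2). There are $O(e^{4\nu})$ such $\gamma$. Thus, whenever $|U|$ is $\Gamma$-invariant,
$$\|U\|_{L^2(S_\nu)}\le Ce^{2\nu}\|U\|.\tag{4}$$

## 3. An inversion lemma

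**Lemma 3.** *Let $n\ge1$ be real, let $f_*\in\{\tilde f,f_+\}$, and let $e_\gamma$ be unitary matrices of a fixed size. Let $H\in C^\infty(\mathbb R)$ vanish on $[L,\infty)$. Put $h=nH-H'$, $\|h\|_*=\sup_y\|h\|_{L^2[y,y+1]}$, and*
$$P(\tau,p)=\sum\nolimits'e_\gamma|c|^{-2}f_*(\gamma p)\,t^{-1}(1+r_\gamma^2)^{-n-1}h_\tau(\gamma p).$$
*Suppose that $K\ge E(\tau_0)\|h\|_*$, and that $\|P(\tau)\|_{L^2(S_\nu)}\le Ke^{2\nu}$ for all $\tau\le\tau_0$ and $\nu\ge0$. Then for $\varphi\in C_c^\infty(\mathbb C)$ the function*
$$Z(s)=\sum\nolimits'e_\gamma|c|^{-2}f_*(\xi_\gamma)\varphi(\zeta_\gamma)H(\ell_\gamma-s)$$
*satisfies $\|Z\|_{L^2[\tau_0-1,\tau_0]}\le CK\|\varphi\|_{W^4}$.*

*Proof.* Matrices carry the Hilbert–Schmidt norm. Let $P_0$ be obtained from $P$ by replacing $f_*(\gamma p)$ with $f_*(\xi_\gamma)$. By (3), only terms with $\ell_\gamma\le\tau+\nu+L+1$ occur on $S_\nu$. Integrating first in $\log t$ at fixed $r_\gamma$ gives
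$$\big\|t^{-1}(1+r_\gamma^2)^{-n-1}h_\tau\circ\gamma\big\|_{L^2(S_\nu)}\le Ce^\nu\|h\|_*.$$
By Lemma 1(a,b), $\|P-P_0\|_{L^2(S_\nu)}\le Ce^{2\nu}E(\tau+\nu+L+1)\|h\|_*$. Hence
$$\|P_0(\tau)\|_{L^2(S_\nu)}\le CKe^{3\nu}\qquad(\tau\le\tau_0).\tag{5}$$

For $k\in\mathbb R^2$ define
$$T(s,k)=\sum\nolimits'e_\gamma|c|^{-2}f_*(\xi_\gamma)H(\ell_\gamma-s)e^{-ik\cdot\zeta_\gamma}.$$
This is a finite sum, and it vanishes for $s\ll0$. Take the Fourier transform of $P_0$ in $z$, using polar coordinates about each $\zeta_\gamma$. The angular integral produces the Bessel function $J_0(|k|tr)$. Integrate by parts using
$$\frac d{dr}\Big[\frac{H(y+\log(1+r^2))}{(1+r^2)^{n}}\Big]=-\frac{2r\,h(y+\log(1+r^2))}{(1+r^2)^{n+1}}.$$
With $s=\tau-\log t$, the result is
$$\frac{\widehat{P_0}(\tau,k,t)}{\pi t}=T(s,k)+|k|t\int_0^\infty\frac{J_0'(|k|tr)}{(1+r^2)^n}\,T\big(s-\log(1+r^2),k\big)\,dr.\tag{6}$$

Let $M_\nu<\infty$ be the supremum, over $s_1\le\tau_0$, of the $L^2$ norm of $T$ on $[s_1-1,s_1]\times\{|k|\le e^\nu/\pi\}$. Given $s_1$, take $\tau=s_1-\nu-1$. As $t$ runs over $[e^{-\nu-1},e^{-\nu}]$, the variable $s$ runs over $[s_1-1,s_1]$, with $|ds|=dt/t$.

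On this region $|k|t\le1/\pi$. Also $|J_0'|\le1$ and $\int_0^\infty(1+r^2)^{-n}dr\le\pi/2$. By Minkowski's inequality, the last term of (6) has norm at most $M_\nu/2$. By Plancherel's theorem and (5), the left side has norm at most $CKe^{3\nu}$. Therefore $M_\nu\le2CKe^{3\nu}$.

Finally, $Z(s)=(2\pi)^{-2}\int T(s,k)\hat\varphi(-k)\,d^2k$. Split this integral at the radii $e^\nu/\pi$ and apply Cauchy–Schwarz. The norm of $Z$ is then at most $C\sum_\nu M_\nu e^{-4\nu}\|\varphi\|_{W^4}$. ∎

To obtain pointwise bounds we use the elementary inequality
$$|Z(\tau)|\le\eta^{-1/2}\|Z\|_{L^2[\tau-1,\tau]}+\eta^{1/2}\|Z'\|_{L^2[\tau-1,\tau]}\qquad(0<\eta\le1).\tag{7}$$

## 4. Cancellation

Let $m\ge2$ be an integer, and put
$$a_\gamma=\chi(\gamma)^{-1}\tilde f(\xi_\gamma)\,c^{-m}|c|^{m-2}.$$

**Proposition 4.** *For $\varphi\in C_c^\infty(\mathbb C)$, smooth $H$ supported in $[-L,L]$, and $0<\eta\le1$,*
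$$\Big|\sum\nolimits'a_\gamma\varphi(\zeta_\gamma)H(\ell_\gamma-\tau)\Big|\le CE(\tau)\|\varphi\|_{W^4}\big(\eta^{-1/2}\|H\|_{W^1}+\eta^{1/2}\|H\|_{W^2}\big).\tag{8}$$
*For smooth $\Phi$ supported in $\mathbb C\times[-L,L]$,*
$$\Big|\sum\nolimits'a_\gamma\Phi(\zeta_\gamma,\ell_\gamma-\tau)\Big|\le CE(\tau)\|\Phi\|_{C^{10}}.\tag{9}$$

*Proof.* Let $n=m/2$ and $h=nH-H'$. For $\mathbf g\in\mathrm{SL}_2(\mathbb C)$ with rows $v_1,v_2$, let $v=v_2^*$, a column vector, and let $q=v_2v=|v|^2$. The projection $\mathbf g\mapsto\mathbf g\cdot(0,1)\in\mathbb H^3$ is given by $z=v_1v/q$ and $t=1/q$.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $X_k$ be the left-invariant real vector field generated by $\sigma_k/2$. The $X_k$ project to orthonormal frames of $\mathbb H^3$. On functions with values in $(\mathbb C^2)^{\otimes m}$ define
$$\mathsf D=\sum_k\sigma_kX_k,$$
where $\sigma_k$ acts on the first tensor factor.

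We have $X_kv=\frac12\sigma_kv$ and $X_k(v_lv)=v_l\sigma_kv$ for $l=1,2$. The operator $\sum_k\sigma_k\otimes\sigma_k$ is twice the flip minus the identity, so it fixes $v\otimes v$. Together with $\sum_k\sigma_k^2=3$, this gives
$$\mathsf Dv^{\otimes m}=(n+1)v^{\otimes m},\qquad\sum_k(X_kq)\sigma_kv=qv,\qquad\sum_k(X_kz)\sigma_kv=0.\tag{10}$$
By the first two identities,
$$u=q^{-n-1}h(\log q-\tau)\,v^{\otimes m}$$
satisfies $(\partial_\tau+\mathsf D)u=0$. Its norm is $|u|=t|h_\tau|$. Moreover
$$|(\partial_\tau+\mathsf D)(\tilde fu)|=\Big|\sum_k(X_k\tilde f)\sigma_ku\Big|\le C\mathfrak st|h_\tau|.$$
In Case I this follows from the third identity in (10) and the holomorphy of $f$. In Case II it follows from $|\nabla\tilde f|\le C\mathfrak s$.

Now set
$$U(\tau,\mathbf g)=\sum_\gamma\chi(\gamma)^{-1}\otimes(\tilde fu)(\tau,\gamma\mathbf g).$$
Then $U(\tau,\lambda\mathbf g)=\chi(\lambda)U(\tau,\mathbf g)$ for $\lambda\in\Gamma$. The function $|U|$ descends to $M$, has compact support there locally uniformly in $\tau$, and vanishes for $\tau\ll0$. The $\sigma_k$ are Hermitian and the $X_k$ preserve Haar measure. Hence
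$$2\operatorname{Re}\int_{\Gamma\backslash\mathrm{SL}_2(\mathbb C)}\langle\mathsf DU,U\rangle=\sum_k\int X_k\langle\sigma_kU,U\rangle=0.$$
Differentiating $\|U\|^2$ and using Lemma 2, we obtain
$$\|U(\tau)\|\le C\int_{-\infty}^\tau\|\operatorname{Per}(\mathfrak st|h_s|)\|\,ds\le CE(\tau)\|H\|_{W^1}.$$

Evaluate $U$ at $\mathbf g=\left(\begin{smallmatrix}\sqrt t&z/\sqrt t\\0&1/\sqrt t\end{smallmatrix}\right)$. The first entry of $v(\gamma\mathbf g)$ is $\bar c\sqrt t$, and $q(\gamma\mathbf g)=|c|^2t(1+r_\gamma^2)$ when $c\ne0$. So the $(1,\dots,1)$ tensor component of $U$ is exactly the function $P$ of Lemma 3, with $f_*=\tilde f$ and $e_\gamma=\chi(\gamma)^{-1}(|c|/c)^m$.

By (4), that lemma applies with $K=CE(\tau_0)\|H\|_{W^1}$. Apply it to $H$ and to $H'$, and use (7). This proves (8).

For (9), multiply $\Phi$ by a fixed cutoff in $\zeta$ that equals $1$ at all $\zeta_\gamma$, and expand in a Fourier series on a large square. The $k$th coefficient has $W^2(\mathbb R)$ norm $O((1+|k|)^{-8}\|\Phi\|_{C^{10}})$. The $k$th exponential, after a cutoff, has $W^4$ norm $O((1+|k|)^4)$. Now sum (8) over $k\in\mathbb Z^2$. ∎

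## 5. Thin shells

Define
$$\vartheta(\tau)=\sum_{|\ell_\gamma-\tau|\le1}f_+(\xi_\gamma)|c|^{-4},\qquad\varepsilon(\tau)=\max\big(e^{-\tau/6},\vartheta(\tau)^{1/4}\big),\qquad\eta(\tau)=\frac{e^{-\tau/2}}{\varepsilon(\tau)}.$$
In Case I, $\vartheta\to0$ because $\sum'|c|^{-4}<\infty$. For Schottky groups, $\vartheta$ decays exponentially in both cases. This follows from $\delta<2$, together with Cauchy–Schwarz and Lemma 1(a) in Case II. Thus $E(\tau)\varepsilon(\tau)\to0$ always, and the decay is exponential for Schottky groups.

**Proposition 5.** *For large $\tau$,*
$$\sum_{|\ell_\gamma-\tau|\le\eta(\tau)/2}f_+(\xi_\gamma)\le CE(\tau)\varepsilon(\tau)e^{3\tau/2}.$$

*Proof.* Let $h$ be real, smooth and supported in $[-L,L]$. The function $u=th_\tau$ solves $(\partial_\tau^2-\Delta-1)u=0$. Hence $V_h=\operatorname{Per}(f_+u)$ satisfies
$$(\partial_\tau^2-\Delta-1)V_h=J,\qquad|J|\le C\operatorname{Per}\big(\mathfrak st(|h_\tau|+|h'_\tau|)\big).$$
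It has compact support in $M$ and vanishes for $\tau\ll0$. Integration by parts gives
$$\|\partial_\tau V_h\|^2+\|\nabla V_h\|^2=\|V_h\|^2+2\int_{-\infty}^\tau\langle J,\partial_sV_h\rangle\,ds.$$

Fix $\tau$ and write $E=E(\tau)$. Let $\mathsf v(h)$ and $\mathsf e(h)$ be the suprema, over times $s\le\tau$, of $\|V_h\|$ and $(\|\partial_sV_h\|^2+\|\nabla V_h\|^2)^{1/2}$ respectively. The energy identity, Lemma 2, and $\partial_sV_h=-V_{h'}$ give
$$\mathsf v(h)\le Ce^\tau\|h\|_2,\qquad\mathsf v(h')\le\mathsf e(h)\le\mathsf v(h)+CE\|h\|_{W^1}.$$
By iteration,
$$\mathsf v(h^{(l)})+\mathsf e(h^{(l)})\le CE\big(e^\tau\|h\|_2+\|h\|_{W^{l+1}}\big)\qquad(0\le l\le3).\tag{11}$$

Let $Y=t\partial_t-\partial_\tau-1$. Then $Yu=0$. For $c\neq0$, differentiation using (2) and (3) gives
$$-\tfrac12Y(u\circ\gamma)=|c|^{-2}t^{-1}(1+r_\gamma^2)^{-2}(h-h')_\tau(\gamma p).$$
So $-\frac12YV_h$ equals the function $P$ of Lemma 3, with $n=1$, $H=h$, $e_\gamma=1$ and $f_*=f_+$, apart from the terms where $t\partial_t$ falls on $f_+\circ\gamma$. Those terms are bounded by $C\operatorname{Per}(\mathfrak st|h_\tau|)$.

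Put $Z_h(s)=\sum'f_+(\xi_\gamma)|c|^{-2}h(\ell_\gamma-s)$. Apply Lemma 3 to $h^{(l)}$, with $\varphi=1$ at all $\zeta_\gamma$. By (4), (11) and Lemma 2, we get
$$\|Z_{h^{(l)}}\|_{L^2[\tau-1,\tau]}\le CE\big(e^\tau\|h\|_2+\|h\|_{W^{l+1}}\big)\qquad(0\le l\le3).\tag{12}$$

Choose a smooth even function $b\ge0$ of integral $1$, supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. Let $b^\theta(y)=\theta^{-1}b(y/\theta)$. The difference $b^\theta-b^{2\theta}$ has vanishing zeroth and first moments. So it equals $h''$ with $h(y)=\theta\,\mathsf h(y/\theta)$, for a fixed smooth $\mathsf h$ supported in $[-2,2]$.

For $\theta\le1$ we have $\|h\|_{W^l}\le C\theta^{3/2-l}$. Using (12) with $l=2,3$, and (7) with $\eta=\theta$, we find
$$|Z_{b^\theta}(\tau)-Z_{b^{2\theta}}(\tau)|\le CE\,(\theta e^\tau+\theta^{-2}).$$

Now let $\eta=\eta(\tau)$ and $\varepsilon=\varepsilon(\tau)$. For large $\tau$ we have $\eta\le\varepsilon^2\le1$. Choose $\eta_0=2^k\eta\in(\varepsilon^2/2,\varepsilon^2]$. Trivially $Z_{b^{\eta_0}}(\tau)\le Ce^\tau\vartheta(\tau)/\eta_0$. Summing over $\theta=\eta,2\eta,\dots,\eta_0/2$ gives
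$$Z_{b^\eta}(\tau)\le CE\big(e^\tau\vartheta(\tau)/\eta_0+\eta_0e^\tau+\eta^{-2}\big)\le CE\varepsilon^2e^\tau.$$
By positivity, the sum in the proposition is at most $C\eta e^\tau Z_{b^\eta}(\tau)\le CE\varepsilon e^{3\tau/2}$. ∎

## 6. Proof of Theorem B

By partial fractions it suffices to treat Cases I and II. Take $m=3$, and let $x$ range over a compact subset of $\Omega'$. Choose a bounded family $\varphi_x\in C_c^\infty(\mathbb C)$ with $\varphi_x(\zeta)=(x-\zeta)^{-3}$ on a fixed neighbourhood of $\Lambda$. By Lemma 1(c), for all but finitely many $\gamma$,
$$T_\gamma(x):=\chi(\gamma)^{-1}f(\gamma x)j_\gamma(x)^{-3}=a_\gamma e^{-\ell_\gamma/2}\varphi_x(\zeta_\gamma)+O(\kappa_\gamma|c|^{-5}).\tag{13}$$
By Lemma 1(a), the errors are absolutely summable, and those with $\ell_\gamma>\tau$ total $O(E(\tau)e^{-\tau/2})$.

**Convergence.** Fix a smooth nonincreasing $w$ equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[\frac12,\infty)$. Put
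$$\Sigma(\tau,\theta)=\sum\nolimits'a_\gamma e^{-\ell_\gamma/2}\varphi_x(\zeta_\gamma)\,w\Big(\frac{\ell_\gamma-\tau}\theta\Big).$$
By (8), $|\partial_\tau\Sigma(\tau,1)|\le CE(\tau)e^{-\tau/2}$. So $\Sigma(\tau,1)$ converges as $\tau\to\infty$, with error $O(E(\tau)e^{-\tau/2})$.

For $\theta\le\theta'\le\min(2\theta,1)$, the function $H(y)=e^{-y/2}(w(y/\theta)-w(y/\theta'))$ satisfies $\|H\|_{W^l}\le C\theta^{1/2-l}$. Hence (8), with $\eta=\theta$, gives
$$|\Sigma(\tau,\theta)-\Sigma(\tau,\theta')|\le CE(\tau)e^{-\tau/2}/\theta.$$
Summing over dyadic scales,
$$|\Sigma(\tau,\eta(\tau))-\Sigma(\tau,1)|\le CE(\tau)e^{-\tau/2}/\eta(\tau)=CE(\tau)\varepsilon(\tau).$$
By Proposition 5, $\Sigma(\tau,\eta(\tau))$ differs from the sharp sum over $\ell_\gamma\le\tau$ by $O(E(\tau)\varepsilon(\tau))$.

The series therefore converges, with error $O(E(\tau)\varepsilon(\tau))$ at $R=e^{\tau/2}$. For Schottky groups this is $O(R^{-\epsilon})$. In Case I the estimate is uniform over families of $f$ that are holomorphic and uniformly bounded on a fixed neighbourhood of $\Lambda$.

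**Automorphy.** Call the sum $\Theta(x)$, and let $\lambda\in\Gamma$. Smoothed sums are averages of partial sums, so $\Theta(x)=\lim_\tau\sum w(\ell_\gamma-\tau)T_\gamma(x)$. Reindexing these finite sums gives
$$\Theta(\lambda x)j_\lambda(x)^{-3}=\chi(\lambda)\lim_{\tau\to\infty}\sum_\gamma w(\ell_{\gamma\lambda^{-1}}-\tau)T_\gamma(x).$$
Now $\ell_{\gamma\lambda^{-1}}=\ell_\gamma+\log|j_\lambda(\zeta_\gamma)|^2$, and $\log|j_\lambda|^2$ agrees near $\Lambda$ with a real function $\beta\in C_c^\infty(\mathbb C)$. Apply (9) to
$$\Phi(\zeta,y)=\varphi_x(\zeta)e^{-y/2}\big(w(y+\beta(\zeta))-w(y)\big).$$
Together with (13), this shows that replacing $\ell_{\gamma\lambda^{-1}}$ by $\ell_\gamma$ changes the sum by $O(E(\tau)e^{-\tau/2})$. Hence (1) holds. ∎

## 7. Proof of Theorem A

**(a)** Let $L_k$ be the Lagrange polynomials of the nodes $A_k$. Then
$$\frac1{z-y}\prod_k\frac{y-A_k}{z-A_k}=\frac1{z-y}-\sum_k\frac{L_k(y)}{z-A_k}.$$
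For $m=3$, Section 6 gives locally uniform convergence in $(x,y)$, and (1) in $x$. For $m\ge4$ the series converges absolutely, by Lemma 1 and the exponential decay of $\vartheta$, and (1) follows by reindexing. The kernel is $O(z^{-m})$ at infinity, so no term has a pole along $x=\zeta_\gamma$. Thus $\Psi$ has the required poles.

Termwise differentiation gives
$$B_\chi(x,y):=\frac{\partial_y^{m-1}\Psi(x,y)}{(m-1)!}=\lim_{R\to\infty}\sum_{|c|\le R}\frac{\chi(\gamma)^{-1}}{(ax+b-cxy-dy)^m}.$$
The substitution $\gamma\mapsto\gamma^{-1}$ preserves $|c|$, so $B_\chi(x,y)^T=(-1)^mB_{\bar\chi}(y,x)$. Automorphy of $B_{\bar\chi}$ in its first variable now gives
$$j_\lambda(y)^{-m}B_\chi(x,\lambda y)\chi(\lambda)=B_\chi(x,y).$$
Bol's identity states that $\partial_y^{m-1}\big(j_\lambda^{m-2}\,F\circ\lambda\big)=j_\lambda^{-m}\,F^{(m-1)}\circ\lambda$. Hence $\partial_y^{m-1}(\Psi|\lambda-\Psi)=0$.

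Since $\Omega$ is connected, $\Psi|\lambda-\Psi$ is a polynomial in $y$ of degree at most $m-2$. Its coefficients are holomorphic in $x$, as one sees by interpolating at points $y$ off the orbit of $x$. So its columns, as functions of $x$, lie in $\mathcal H$.

**(b)** The formula $\bar\partial_y(x-y)^{-1}=-\pi\delta_x$ and part (a) show that $F_\phi$ is a potential of $\phi$.

Let $F$ be any potential of $\phi$. Let $\theta$ satisfy (1) and be holomorphic on $X$, except possibly for a simple pole at $y\in\mathcal D\cap\mathbb C$ with residue $v$. The transformation laws show that $F\theta\,dx$ is smooth at $\infty$. Moreover
$$\gamma^*(F\theta\,dx)=(F|\gamma)\theta\,dx,\qquad d(F\theta\,dx)=2\pi i\,\phi^*\theta\,\rho^{1-N}d^2x .$$
Stokes' theorem on $\mathcal D$, with a small disc about $y$ removed, gives
$$\{\Xi_F,\theta\}=\langle\theta,\phi\rangle+F(y)v.\tag{14}$$

A holomorphic row vector $F$ with $F|\gamma=F$ for all $\gamma$ must vanish. Indeed, $|F|^2\rho^{N-1}$ is a function on the compact surface $X$, and its logarithm is strictly subharmonic where $F\ne0$. Serre duality and Riemann–Roch therefore give $\dim\mathcal H=r(m-1)(g-1)$.

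If $\Xi_F=0$, then (14) with $\theta=\phi$ gives $\phi=0$. So $F$ is holomorphic and invariant, and $F=0$. Thus $\mathcal F\to Z^1$ is injective. Every $\phi$ has a potential, and $\Pi$ consists of potentials of $0$. Hence
$$\dim\mathcal F\ge\dim\mathcal H+\dim\Pi=gr(m-1)=\dim Z^1.$$
So $\mathcal F\to Z^1$ is bijective, and the potentials of $0$ are exactly the elements of $\Pi$. Taking the quotient by $\Pi$ gives the bijection $\mathcal H\to H^1(\Gamma,\Pi)$.

**(c)** By the definition of $F_{\phi_k}$, the columns of $G(\cdot,y)$ are orthogonal to $\mathcal H$. The columns of $G|\gamma-G$ therefore lie in $\mathcal H$ and are orthogonal to it, so they vanish. Applying (14) to the columns of $G(\cdot,y)$ gives the formula for $y\in\mathcal D$. The general formula follows from $F=F|\lambda-\Xi[\lambda]$.

**(d)** By (14) and (b), the pairing $\{\,,\}$ between $H^1(\Gamma,\Pi)$ and $\mathcal H$ is perfect. This gives the basis $(\theta_k)$.

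Let $F_k$ be the potential with cocycle $\Xi_k$. By (14), it is a potential of $\theta_k^\vee$, where $(\theta_k^\vee)$ is the basis dual to $(\theta_k)$ for the inner product. Put
$$\Psi^{\rm can}=G-\sum_k\theta_k(x)F_k(y).$$
Since $\sum\theta_k(x)\theta_k^\vee(y)^*=\sum\phi_k(x)\phi_k(y)^*$, the difference $\Psi^{\rm can}-\Psi$ is holomorphic. The stated periods and quasiperiods follow from (c). Two GEM forms differ, for fixed $y$, by a matrix with columns in $\mathcal H$. So perfectness of the pairing gives uniqueness. ∎

## 8. Proof of Theorem C

We are in Case I with $m=2$ and $\chi=1$, so $a_\gamma=\tilde f(\xi_\gamma)c^{-2}$. The manifold $\overline M=(\mathbb H^3\cup\Omega)/\Gamma$ is a compact handlebody with boundary $X$. Fix a smooth boundary defining function $\mathfrak r\le1$ on it. In this section constants may depend freely on $f$ and $w$.

**Step 1: the candidate limit.** The locally finite sum $\sum\gamma^*(d\psi\wedge f\,dz)$ is a smooth closed 2-form on $\overline M$. Since $H^2(\overline M)=0$, there is a smooth 1-form $\mathfrak b$ on $\overline M$ with
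$$d\mathfrak b=-\sum_\gamma\gamma^*(d\psi\wedge f\,dz).\tag{15}$$

The $(0,1)$ part of $\mathfrak b|_X$ can be written as $\bar\partial k+\bar\omega_1$, with $k$ a smooth function and $\omega_1$ a holomorphic differential. Choose a holomorphic differential $\omega_2$ so that $dk+\bar\omega_1+\omega_2$ has zero periods on all $C_a$. This closed form extends to a closed form on the handlebody, and we subtract the extension from $\mathfrak b$. We then subtract a form $d(\mathfrak rk_1)$ to remove the normal component along $X$. After these changes, (15) still holds, and $\mathfrak b=\mathfrak b_0(z)\,dz$ at all points with $t=0$.

Define
$$\Theta(x)=-\mathfrak b_0(x)+\sum_\gamma(f-\tilde f)(\gamma x)\gamma'(x).$$
The sum is locally finite. The form $\Theta\,dx$ is $\Gamma$-invariant, and by (15) it is closed away from its poles. So it is a meromorphic differential on $X$.

**Step 2: bounded energy.** Let $h$ be smooth, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Put
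$$\mathcal A(\tau)=\sum_\gamma\gamma^*(h_\tau\tilde f\,dz)+h(-\log\mathfrak r-\tau)\,\mathfrak b.$$
This 1-form has compact support in $M$ and vanishes for $\tau\ll0$.

In the standard orientation, $i*(t^{-1}dt\wedge dz)=dz$. Hence $(\partial_\tau-i{*}d)(h_\tau dz)=0$, and (15) gives
$$\begin{aligned}(\partial_\tau-i{*}d)\mathcal A={}&-i*\sum_\gamma\gamma^*\Big[\big(h_\tau-h(-\log\mathfrak r-\tau)\big)\,d\psi\wedge f\,dz\Big]\\&-h'(-\log\mathfrak r-\tau)\Big[\mathfrak b-i*\Big(\frac{d\mathfrak r}{\mathfrak r}\wedge\mathfrak b\Big)\Big].\end{aligned}$$
Both terms are supported where $\mathfrak r\asymp e^{-\tau}$, because $t\asymp\mathfrak r$ on $Q$. This region has volume $O(e^{2\tau})$.

Both terms have pointwise hyperbolic norm $O(\mathfrak r^2)$. For the first, this holds for any 2-form that is smooth up to the boundary. For the second, in boundary charts we have $\mathfrak b=\mathfrak b_0dz+O(t^2)$ and $d\mathfrak r/\mathfrak r=dt/t+O(t)$ in hyperbolic norm, so the leading terms cancel.

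The right side therefore has $L^2$ norm $O(e^{-\tau})$. The operator $i{*}d$ is skew-symmetric on 1-forms, so
$$\sup_\tau\|\mathcal A(\tau)\|<\infty.\tag{16}$$

**Step 3: bounded sums.** Take $h=w-w'$. By (2), the $d\bar z$ coefficient of $\gamma^*dz$ is $-c^{-2}t^{-2}(1+r_\gamma^2)^{-2}$. So $-t$ times the $d\bar z$ coefficient of the first sum in $\mathcal A$ is the function $P$ of Lemma 3, with $n=1$, $H=w$ and $e_\gamma=|c|^2/c^2$.

We have $|\mathfrak b|\le C\mathfrak r$, where $\mathfrak r\le1$ everywhere and $\mathfrak r\le Ct/|z|^2$ for large $|z|$. Hence $\|\mathfrak b\|_{L^2(S_\nu)}\le Ce^\nu$. By (4) and (16), Lemma 3 applies with $K$ independent of $\tau_0$. The derivative of the resulting function $Z$ is bounded by (8). So (7) gives
$$\Big|\sum\nolimits'a_\gamma\varphi(\zeta_\gamma)w(\ell_\gamma-\tau)\Big|\le C\|\varphi\|_{W^4}.\tag{17}$$

For $u$ in a small disc $|u|<u_0$, define
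$$T(s,u)=\sum\nolimits'a_\gamma(1-u\zeta_\gamma)^{-2}\,w\big(\ell_\gamma+\log|1-u\zeta_\gamma|^2-s\big).$$
The cutoff here is $w(\ell_\gamma-s)$ plus a function with compact support in $\ell_\gamma-s$. By (17) and (9), $T$ and each of its derivatives are bounded.

**Step 4: the limit of $T$.** Now take $h=w$ in (16). Let $B\subset\mathbb C$ be a compact set contained in a small punctured neighbourhood of $\infty$. Evaluate the $dz$ coefficient $\mathcal A_z(\tau)$ at the point $(x,e^{s-\tau})$, with $x\in B$ and $s\ge s_0$ for a large $s_0$. As $\tau\to\infty$, it tends to
$$S(s,x)=\mathfrak b_0(x)+\sum_\gamma w\big(-\log|\gamma'(x)|-s\big)\tilde f(\gamma x)\gamma'(x).$$
Each orbit meets $B\times(0,1]$ boundedly often. So (16) bounds $\int_B\int_0^1|\mathcal A_z|^2\,\frac{dt}t\,d^2x$ uniformly in $\tau$. Fatou's lemma gives
$$\int_{s_0}^\infty\int_B|S(s,x)|^2\,d^2x\,ds<\infty.\tag{18}$$

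By Lemma 1(c), the series
$$\mathcal R(x)=f(x)+\sum\nolimits'\big(f(\gamma x)-\tilde f(\xi_\gamma)\big)\gamma'(x)$$
converges absolutely to a meromorphic function. Uniformly on $B$, as $s\to\infty$,
$$S(s,x)=x^{-2}\,T(s-\log|x|^2,1/x)+\mathcal R(x)-\Theta(x)+o(1).$$

Put $T_\infty(u)=u^{-2}(\Theta-\mathcal R)(1/u)$. By (18), the translates $T(s+\cdot\,,\cdot)$ converge to $T_\infty$ in $L^2_{\rm loc}(\mathbb R\times\{0<|u|<u_0\})$. By Step 3 and the Arzelà–Ascoli theorem, they converge with all derivatives, locally uniformly on $\mathbb R\times\{|u|<u_0\}$. In particular, $T_\infty$ is holomorphic at $0$.

**Step 5: a cutoff independent of $x$.** Let $Z_l(s)=\sum'a_\gamma\zeta_\gamma^lw(\ell_\gamma-s)$. Differentiation gives
$$\partial_u^lT(s,0)=(2+\partial_s)(3+\partial_s)\cdots(l+1+\partial_s)Z_l(s).$$
If $k>0$ and $(k+\partial_s)Z\to\beta$ as $s\to\infty$, then $Z\to\beta/k$. Hence $Z_l(s)\to T_\infty^{(l)}(0)/(l+1)!$. It follows that the Taylor coefficients of
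$$\sum\nolimits'a_\gamma(1-u\zeta_\gamma)^{-2}w(\ell_\gamma-\tau)=\sum_l(l+1)Z_l(\tau)u^l$$
converge to those of $T_\infty$.

By (17), the holomorphic functions $\sum'a_\gamma(x-\zeta_\gamma)^{-2}w(\ell_\gamma-\tau)$ are locally bounded on the connected set $\Omega\setminus\{\zeta_\gamma:\gamma\ne I\}$. By Vitali's theorem they converge there to $\Theta-\mathcal R$. Adding the smoothed sums of the absolutely convergent series $\mathcal R$ shows that the limit in Theorem C is $\Theta\,dx$, which does not depend on $w$.

**Step 6: identification.** Principal parts and periods of the limit are contour integrals, so they can be computed from the finite smoothed sums.

For the first choice of $f$, each term has its two simple poles in a single translate of $\mathcal D$, with opposite residues. So its periods on the $C_b$ vanish. For the second choice, each term is exact. For the third, the residues cancel in the limit. The curve $C_b$ separates $\gamma^{-1}y$ from $\gamma^{-1}\gamma_ay$ only when $b=a$ and $\gamma=\gamma_a$, and that term has period $2\pi i$. ∎

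## 9. Weight one half

**Proposition 6.** *For every $g\ge3$ there is a Schottky group in $\mathrm{SL}_2(\mathbb C)$ of genus $g$ that has no GEM form with $m=1$ and $\chi=1$.*

*Proof.* The factor $j_\gamma$ defines a theta characteristic $\mathcal L$ on $X$. Quasiconformal deformations of $\Gamma$ realize every marked complex structure and preserve the underlying spin structure. The mapping class group acts transitively on the spin structures of each parity [At]. A hyperelliptic curve of genus $g\ge3$ has theta characteristics of both parities with nonzero sections. So we may choose $\Gamma$ such that $\mathcal L$ has a holomorphic section $s\ne0$.

If $\Psi$ were a GEM form and $s(y)\ne0$, then $s(x)\Psi(x,y)\,dx$ would be a differential on $X$ whose only pole is simple. This contradicts the residue theorem. ∎
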